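\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm,hyperref}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\pdnu}{\pd_{\bm{\nu}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\surf}{\nabla_{\Gamma}}
\newcommand{\LB}{\Delta_{\Gamma}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bX}{\bm{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NC}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

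\begin{document}

\title{On coupled bulk-surface Cahn--Hilliard systems with singular potentials and a nonlinear transmission condition, and the validity of their Robin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional bulk-surface Cahn--Hilliard systems in which the trace of the bulk phase variable is a nonlinear function of the surface phase variable, $u=h(\phi)$. We prove global existence, uniqueness and instantaneous regularization for every $h$ with bounded Lipschitz derivative and every rate of mass exchange. Polynomial, logarithmic and double obstacle potentials may be combined freely. The function $h$ need not be monotone, and no compatibility between $h$ and the two potentials is required. The proof rests on a sublinear estimate for the normal derivative that is uniform in the Robin parameter. We also show that the Robin approximation converges whenever $h$ is piecewise monotone, whereas for logarithmic potentials and a suitable $C^\infty$ relation it converges to a wrong limit. Uniqueness can fail if $h'$ is only H\"older continuous.
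\end{abstract}

\section{Introduction}

When a binary mixture interacts with the wall of its container, the wall carries a free energy and a phase variable of its own, and the boundary condition becomes an evolution equation. Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$. The model of main interest here is
\begin{subequations}\label{sys}
\begin{alignat}{3}
&\pd_t u=\Delta\mu, &\quad&\mu\in-\Delta u+\beta(u)+\pi(u) &\quad&\text{in }\Omega,\\
&\pd_t\phi=\LB\theta-\pdnu\mu, &&\theta\in-\LB\phi+\beta_\Gamma(\phi)+\pi_\Gamma(\phi)+h'(\phi)\pdnu u &&\text{on }\Gamma,\\
&M\pdnu\mu=\theta-\mu, &&u=h(\phi) &&\text{on }\Gamma.
\end{alignat}
\end{subequations}
The graphs $\beta=\pd\hat\beta$ and $\beta_\Gamma=\pd\hat\beta_\Gamma$ are maximal monotone, $\pi$ and $\pi_\Gamma$ are Lipschitz functions, and $M\in[0,\infty]$ governs the exchange of mass. Besides $\hat\beta(r)=r^4/4$, the cases of physical interest are
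\begin{equation}\label{pot}
\hat\beta(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)\qquad\text{and}\qquad\hat\beta(r)=0\qquad\text{for }|r|\le1,
\end{equation}
extended by $+\infty$. They give the logarithmic and the double obstacle potential. For $h(s)=s$, the system is due to Goldstein, Miranville and Schimperna \cite{GMS} if $M=0$, to Liu and Wu \cite{LW} if $M=\infty$, and to Knopf, Lam, Liu and Metzger \cite{KLLM} in between.

General relations $h$ were introduced by Colli, Fukao and Lam \cite{CFL}, together with the approximation of $u=h(\phi)$ by
\begin{equation}\label{Robin}
K\pdnu u+u=h(\phi),\qquad K>0.
\end{equation}
They derived four systems, according to whether the bulk and the surface follow Allen--Cahn or Cahn--Hilliard dynamics. For the Allen--Cahn/Allen--Cahn system with affine $h$ and graphs of polynomial growth, they solved the problem with $K=0$ and justified the limit $K\to0$. For nonlinear $h$ they left even the existence of weak solutions open. Lam and Wu \cite{LamWu} studied the long-time behavior for $K>0$. Knopf and Lam \cite{KL} treated \eqref{sys} with $M=\infty$ and regular potentials. Their results for $K=0$ and $K\to0$ are again restricted to affine $h$, although their computations show the same rate of convergence for two nonlinear relations. The theory for singular potentials \cite{CC,CFW,KS,LvWu} concerns linear relations, and assumes that the surface graph dominates the bulk graph. As noted in \cite{CFL}, such a condition can already fail for affine $h$ and two identical obstacle potentials.

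The constraint $u=h(\phi)$ is not convex. When two solutions are compared, the loss of monotonicity is of size $\int_\Gamma|\pdnu u|\,|\phi_1-\phi_2|^2$. For Cahn--Hilliard dynamics this can be absorbed if $\pdnu u\in L^4(0,T;L^2(\Gamma))$, while the energy controls $\mu$ only in $L^2$ in time. Moreover, without domination the usual estimate of $\beta(u)$ in $L^2(\Omega)$ is not available. We avoid that estimate and prove that, on sublevel sets of the energy,
\begin{equation}\label{key}
\norm{\pdnu u}_{L^2(\Gamma)}^2\le C\big(1+\norm{\mu}_{L^2(\Omega)}\big)\qquad\text{uniformly in }K\in[0,1].
\end{equation}

A second difficulty arises from combining a singular potential with a non-monotone relation. The bulk constraint $|u|\le1$ forces $|h(\phi)|\le1$, and the set of such values of $\phi$ may be disconnected. For $K=0$ the surface variable is confined to one component. For $K>0$ it sees a multi-well potential with barriers of height $1/K$, and with bounded energy it can cross them in narrow spikes. We show that the spikes act only on a set of zero capacity and leave no trace in the limit. On the other hand, small oscillations of $h$ at the edge of a component can trap the solution, and then the formal limit $K\to0$ is wrong.

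The main novelties are as follows. We prove that the problem with $K=0$ is well posed for nonlinear $h$ and singular potentials. This covers \eqref{sys} for all $M$, as well as the other three systems of \cite{CFL}, and so answers the questions left open in \cite{CFL,KL} for the potentials above. We prove that the Robin approximation converges for piecewise monotone $h$, and obtain the rate observed in \cite{KL} when $h$ maps the surface constraint into the bulk constraint. Two examples show that our hypotheses on $h$ cannot be dropped. Mobilities are constant and surface diffusion is present throughout. Bulk potentials that become unbounded at a finite value are not covered.

Several tools are borrowed. The proof of \eqref{key} combines a Rellich--Pohozaev identity \cite{Rel} with difference quotients in the variational form of Savar\'e \cite{Sav}. That a singular potential can produce a reaction on the boundary was found by Miranville and Zelik \cite{MZ}. The inequality behind uniqueness is of the type studied by Degiovanni, Marino and Tosques \cite{DMT}. The means of the chemical potentials are controlled in the spirit of \cite{KNP}, and the spikes by a lemma of Lions \cite{Lions}.

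Section \ref{sec:form} puts all the systems in a common form, and Section \ref{sec:main} states the results. We prove \eqref{key} in Section \ref{sec:flux} and continuous dependence in Section \ref{sec:cd}. The Robin problem is solved in Section \ref{sec:ex}. Section \ref{sec:lim} treats the limit $K\to0$, which also yields existence for $K=0$. The two examples are in Section \ref{sec:cex}.

\section{Gradient flow formulation}\label{sec:form}

We write $\norm{\cdot}_\Omega$ and $\norm{\cdot}_\Gamma$ for the $L^2$-norms, and set
\[
\bH=L^2(\Omega)\times L^2(\Gamma),\qquad \bV=H^1(\Omega)\times H^1(\Gamma),\qquad \bu=(u,\phi),\qquad\bmu=(\mu,\theta).
\]
The inner product of $\bH$ is $(\cdot,\cdot)$. Let $W=\hat\beta+\hat\pi$ and $W_\Gamma=\hat\beta_\Gamma+\hat\pi_\Gamma$, where $\hat\pi'=\pi$ and $\hat\pi_\Gamma'=\pi_\Gamma$. For $\bu\in\bV$ define
\[
\F(\bu)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)+\int_\Gamma\Big(\frac12|\surf\phi|^2+W_\Gamma(\phi)\Big),\qquad\rho(\bu)=h(\phi)-u|_\Gamma .
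\]
The energy is $E_K=\F+\frac1{2K}\norm{\rho}_\Gamma^2$ for $K>0$. We put $E_0=\F$ if $\rho=0$, and $E_0=+\infty$ otherwise.

In each of the systems of \cite{CFL}, $\bmu$ is the variation of the energy and
\begin{equation}\label{kin}
\langle\pd_t\bu,\bm\zeta\rangle+a(\bmu,\bm\zeta)=0\qquad\text{for all }\bm\zeta\in\bY .
\end{equation}
The space $\bY$, the symmetric form $a$ and its kernel $\bN$ are as follows, where the bulk dynamics is named first and $|\bmu|_a^2=a(\bmu,\bmu)$.
\begin{center}\small
\begin{tabular}{llll}
kinetics & $\bY$ & $|\bmu|_a^2$ & $\bN$\\ \hline
CH/CH, $M=0$ & $\{\bmu\in\bV:\mu|_\Gamma=\theta\}$ & $\norm{\nabla\mu}_\Omega^2+\norm{\surf\theta}_\Gamma^2$ & $\R(1,1)$\\
CH/CH, $0<M<\infty$ & $\bV$ & $\norm{\nabla\mu}_\Omega^2+\norm{\surf\theta}_\Gamma^2+\frac1M\norm{\mu-\theta}_\Gamma^2$ & $\R(1,1)$\\
CH/CH, $M=\infty$ & $\bV$ & $\norm{\nabla\mu}_\Omega^2+\norm{\surf\theta}_\Gamma^2$ & $\R^2$\\
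CH/AC & $H^1(\Omega)\times L^2(\Gamma)$ & $\norm{\nabla\mu}_\Omega^2+\norm{\theta}_\Gamma^2$ & $\R(1,0)$\\
AC/CH & $L^2(\Omega)\times H^1(\Gamma)$ & $\norm{\mu}_\Omega^2+\norm{\surf\theta}_\Gamma^2$ & $\R(0,1)$\\
AC/AC & $\bH$ & $\norm{\mu}_\Omega^2+\norm{\theta}_\Gamma^2$ & $\{0\}$
\end{tabular}
\end{center}
We fix any row of this table. Let $\Pi$ be the orthogonal projection of $\bH$ onto $\bN$. Poincar\'e's inequality gives
\begin{equation}\label{Poin}
\norm{\bmu-\Pi\bmu}_{\bY}\le C|\bmu|_a .
\end{equation}
Let $\bX\subset\bY'$ be the annihilator of $\bN$, with the Hilbert norm $\norm{\bz}_*=\sup\{\langle\bz,\bm\zeta\rangle:|\bm\zeta|_a\le1\}$. It contains the orthogonal complement $\bN^\perp$ of $\bN$ in $\bH$. Equation \eqref{kin} implies that the masses $\Pi\bu$ are conserved and that
\begin{equation}\label{kin2}
\norm{\pd_t\bu}_*=|\bmu|_a,\qquad(\pd_t\bu,\bz)_*=-(\bmu,\bz)\quad\text{for }\bz\in\bN^\perp .
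\end{equation}

\section{Main results}\label{sec:main}

We make the following assumptions.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item\label{A1} $\Omega\subset\R^3$ is a bounded domain whose boundary $\Gamma$ is smooth and connected.
\item\label{A2} $h\in C^1(\R)$, and $h'$ is bounded and Lipschitz continuous.
\item\label{A3} $\hat\beta,\hat\beta_\Gamma:\R\to[0,\infty]$ are proper, convex and lower semicontinuous. The interval $I=\{\hat\beta<\infty\}$ is closed, $0\in\operatorname{int}I$, $\hat\beta(0)=0$, and $\hat\beta(r)\le C(1+|r|^p)$ on $I$ for some $p<\infty$.
\item\label{A4} $\pi$ and $\pi_\Gamma$ are Lipschitz continuous, and $W(r),W_\Gamma(r)\ge c_1r^2-c_2$ with $c_1>0$.
\end{enumerate}
Polynomial double wells and both potentials in \eqref{pot} are admissible. No growth condition is placed on $\hat\beta_\Gamma$. Let $I_\Gamma$ be the closure of $\{\hat\beta_\Gamma<\infty\}$ and let
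\[
S=\{s\in I_\Gamma:h(s)\in I\}.
\]
For example, $I=I_\Gamma=[-1,1]$ and $h(s)=2-4s^2$ give $S=\{1/2\le|s|\le\sqrt3/2\}$.

If $E_0(\bu)<\infty$, then $\phi\in S$ a.e. The essential range of a function in $H^1(\Gamma)$ is an interval, so $\phi$ takes its values in one connected component $J=J(\phi)$ of $S$. This component contains the mean of $\phi$. Consequently,
\begin{equation}\label{sector}
J(\phi(t))\text{ is constant along every continuous curve in $\bH$ on which $E_0$ is finite.}
\end{equation}
Let $\hat\beta_J$ be equal to $\hat\beta_\Gamma$ on $J$ and to $+\infty$ elsewhere, and put $\beta_J=\pd\hat\beta_J$. The normal cones of $I$ and $J$ are denoted by $\NC_I$ and $\NC_J$. For the initial datum we assume:
\begin{enumerate}[resume*]
\item\label{A5} $E_0(\bu_0)<\infty$ and, with $J=J(\phi_0)$, there is a constant pair $\bc\in\operatorname{int}I\times\operatorname{int}J$ such that $\Pi\bc=\Pi\bu_0$.
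\end{enumerate}
This is the usual requirement that the conserved masses are not those of a pure state.

Let $E_K(\bu)<\infty$ and $\bmu\in\bH$. We write $\bmu\in\G_K(\bu)$ if
\[
u\in H^2_{\rm loc}(\Omega),\quad\Delta u\in L^1(\Omega),\quad\pdnu u\in L^2(\Gamma),\quad\phi\in H^2(\Gamma),
\]
and, almost everywhere, $\mu\in-\Delta u+\beta(u)+\pi(u)$ and
\begin{alignat}{3}
\theta&\in-\LB\phi+\beta_J(\phi)+\pi_\Gamma(\phi)+h'(\phi)q,&\quad q&:=\pdnu u&\quad&\text{if }K=0,\label{G0}\\
\theta&\in-\LB\phi+\beta_\Gamma(\phi)+\pi_\Gamma(\phi)+h'(\phi)q,&q&:=K^{-1}\rho(\bu)\in\pdnu u+\NC_I(u)&&\text{if }K>0.\label{GK}
\end{alignat}
Here $\pdnu u$ is defined by Green's formula with test functions in $C^1(\overline\Omega)$. A \emph{solution of $(P_K)$} on $[0,T]$ is a function $\bu\in L^\infty(0,T;\bV)\cap H^1(0,T;\bY')$ with $E_K(\bu)\in L^\infty(0,T)$, for which there is $\bmu\in L^2(0,T;\bY)$ satisfying \eqref{kin} and $\bmu(t)\in\G_K(\bu(t))$ for a.e.\ $t$.

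\begin{remark}
If $h(I_\Gamma)\subset I$, then $\beta_J=\beta_\Gamma$, and $q=\pdnu u$ also for $K>0$ by \eqref{split} below. Thus $(P_0)$ and $(P_K)$ contain exactly the equations \eqref{sys} and \eqref{Robin}. This applies to every regular bulk potential, and to the potentials \eqref{pot} whenever $h$ maps $[-1,1]$ into itself. In general, the additional normal cones in \eqref{G0} and \eqref{GK} express that the constraint $u\in I$ also acts on the boundary.
\end{remark}

\subsection{Well-posedness of the transmission problem}

\begin{thm}[Existence and regularity]\label{thm:ex}
Under \eqref{A1}--\eqref{A5}, problem $(P_0)$ has a global solution with $\bu(0)=\bu_0$. For all $T>0$ it satisfies $\pdnu u\in L^4(0,T;L^2(\Gamma))$, $\phi\in L^2(0,T;H^2(\Gamma))$ and
\begin{equation}\label{energy}
E_0(\bu(T))+\int_0^T|\bmu|_a^2\,dt=E_0(\bu_0).
\end{equation}
For all $t_0>0$,
\begin{gather*}
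\bmu\in L^\infty(t_0,\infty;\bY),\qquad\pd_t\bu\in L^2(t_0,\infty;\bV),\\
\pdnu u\in L^\infty(t_0,\infty;L^2(\Gamma)),\qquad\phi\in L^\infty(t_0,\infty;H^2(\Gamma)).
\end{gather*}
Every weak limit point $\bu_\infty$ of $\bu(t)$ in $\bV$ as $t\to\infty$ is stationary, that is, $\G_0(\bu_\infty)\cap\bN\ne\emptyset$.
\end{thm}

\begin{thm}[Continuous dependence]\label{thm:cd}
Assume \eqref{A1}--\eqref{A4}. Let $\bu_1,\bu_2$ be solutions of $(P_0)$ whose initial data have energy at most $R$ and satisfy \eqref{A5} with the same $J$ and $\bc$. Then
\[
\norm{\bu_1-\bu_2}_{L^\infty(0,T;\bX)\cap L^2(0,T;\bV)}\le C(R,T,J,\bc)\,\norm{\bu_1(0)-\bu_2(0)}_* .
\]
In particular, the solution $\bu$ in Theorem \ref{thm:ex} is unique.
\end{thm}

\subsection{The Robin approximation}

\begin{thm}[Robin problem]\label{thm:Robin}
Assume \eqref{A1}--\eqref{A4} and let $K\in(0,1]$. Suppose that $E_K(\bu_{0,K})<\infty$ and $\Pi\bu_{0,K}=\Pi\bc_K$ for a constant pair $\bc_K\in\operatorname{int}I\times\operatorname{int}I_\Gamma$. Then $(P_K)$ has a unique global solution $\bu_K$ starting from $\bu_{0,K}$, and it satisfies \eqref{energy} with $E_K$ in place of $E_0$.
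\end{thm}

The limit $K\to0$ is governed by the $C^1$ function $P(s)=\frac12\dist(h(s),I)^2$. We require it to be monotone just outside $J$:
\begin{enumerate}[resume*]
\item\label{A6} There is $\sigma>0$ such that $P'(s)(r-s)\le0$ for all $r\in J$ and all $s\in I_\Gamma$ with $\dist(s,J)\le2\sigma$.
\end{enumerate}
This holds if $h(I_\Gamma)\subset I$. It also holds if $h$ is piecewise monotone with locally finitely many pieces, and so for every real analytic $h$.

\begin{thm}[Convergence]\label{thm:conv}
Assume \eqref{A1}--\eqref{A6}. Let $\bu_{0,K}\to\bu_0$ in $\bH$ as $K\to0$, with $E_K(\bu_{0,K})$ bounded. Then $\bu_K$ exists for small $K$, and for all $T>0$ it converges to the solution $\bu$ of $(P_0)$, strongly in $C^0([0,T];\bH)$ and weakly-$*$ in $L^\infty(0,T;\bV)$. If also $E_K(\bu_{0,K})\to E_0(\bu_0)$, then $\bu_K(t)\to\bu(t)$ strongly in $\bV$ for all $t$.
\end{thm}

\begin{thm}[Error estimate]\label{thm:rate}
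Assume \eqref{A1}--\eqref{A5} and $h(I_\Gamma)\subset I$. Let $E_K(\bu_{0,K})\le R$ and $\Pi\bu_{0,K}=\Pi\bu_0$. Then, with $C$ independent of $K\in(0,1]$,
\[
\norm{\bu_K-\bu}^2_{L^\infty(0,T;\bX)\cap L^2(0,T;\bV)}+\frac1K\int_0^T\norm{u_K-h(\phi_K)}_\Gamma^2\,dt\le C\big(K+\norm{\bu_{0,K}-\bu_0}_*^2\big).
\]
\end{thm}

\subsection{Sharpness of the assumptions on the relation}

\begin{thm}[Counterexamples]\label{thm:cex}
Let $\Omega$ be a ball.
\begin{enumerate}[label=(\roman*)]
\item Consider CH/CH with $M<\infty$, CH/AC or AC/AC, and let $W=W_\Gamma$ be logarithmic. There are $h\in C^\infty(\R)$ and $\bu_0$ satisfying \eqref{A2} and \eqref{A5}, a sequence $K_n\to0$, and data $\bu_{0,n}\to\bu_0$ in $\bV$ with $E_{K_n}(\bu_{0,n})\to E_0(\bu_0)$, such that the solutions of $(P_{K_n})$ converge in $\bV$, uniformly in time, to a function that does not solve $(P_0)$.
\item Consider CH/AC. There are potentials satisfying \eqref{A3}--\eqref{A4}, a relation $h$ with $h'\in C^{0,\alpha}(\R)$ for all $\alpha<1$, and a smooth datum satisfying \eqref{A5}, from which two different solutions of $(P_0)$ start.
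\end{enumerate}
\end{thm}

\section{The normal derivative}\label{sec:flux}

Throughout the proofs, $C_R$ denotes constants that depend on an energy bound $R$ but not on $K\in[0,1]$. By \eqref{A4}, the bound $E_K(\bu)\le R$ implies
\begin{equation}\label{ebd}
\norm{\bu}_{\bV}+\int_\Omega\hat\beta(u)+\int_\Gamma\hat\beta_\Gamma(\phi)\le C_R,\qquad2\int_\Gamma P(\phi)\le\norm{\rho(\bu)}_\Gamma^2\le C_RK .
\end{equation}

Let $\hat\beta_\eps\nearrow\hat\beta$ be the Moreau--Yosida approximation and $\beta_\eps=\hat\beta_\eps'$. We use the following standard fact. Suppose that $u$ minimizes the sum of $\int_\Omega\hat\beta$ and a coercive quadratic functional on a closed affine subspace of $H^1(\Omega)$. Then the minimizers $u_\eps$ obtained with $\hat\beta_\eps$ in place of $\hat\beta$ satisfy
\begin{equation}\label{Mosco}
u_\eps\to u\text{ in }H^1(\Omega),\qquad\int_\Omega\hat\beta_\eps(u_\eps)\to\int_\Omega\hat\beta(u).
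\end{equation}
Indeed, the approximate minima do not exceed the exact one, and both summands are lower semicontinuous along weakly convergent sequences.

\subsection{Variational characterization}

Let $u\in H^1(\Omega)$ with $\hat\beta(u)\in L^1(\Omega)$, and let $(f,q)\in\bH$. We write $(f,q)\in\B(u)$ if
\begin{equation}\label{VI}
\int_\Omega\big(\nabla u\cdot\nabla(v-u)+\hat\beta(v)-\hat\beta(u)\big)\ge\int_\Omega f(v-u)+\int_\Gamma q(v-u)\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
The truncation at height $L$ is written $T_L(r)=s_L(r)r$, where $s_L(r)=\min\{1,L/|r|\}$.

\begin{lemma}\label{lem:VI}
We have $(f,q)\in\B(u)$ if and only if $\Delta u\in L^1(\Omega)\cap L^2_{\rm loc}(\Omega)$, $\pdnu u\in L^2(\Gamma)$, and
\[
f+\Delta u\in\beta(u)\text{ a.e.\ in }\Omega,\qquad q-\pdnu u\in\NC_I(u)\text{ a.e.\ on }\Gamma .
\]
In this case $\pdnu u$ lies between $0$ and $q$ a.e.\ on $\Gamma$, and $(f,\pdnu u)\in\B(u)$.
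\end{lemma}

\begin{proof}
Suppose that the pointwise conditions hold, and put $\xi=f+\Delta u$. Green's formula extends to test functions in $H^1(\Omega)\cap L^\infty(\Omega)$. Given $v$ with $\hat\beta(v)\in L^1(\Omega)$, we apply it to $T_L(v-u)$. Since
\[
\xi\,T_L(v-u)\le s_L(v-u)\big(\hat\beta(v)-\hat\beta(u)\big),\qquad(q-\pdnu u)\,T_L(v-u)\le0,
\]
the limit $L\to\infty$ gives \eqref{VI}.

Conversely, let $(f,q)\in\B(u)$, put $\tilde f=f+u$, and let $u_\eps$ be the weak solution of
\begin{equation}\label{Neu}
-\Delta u_\eps+u_\eps+\beta_\eps(u_\eps)=\tilde f\text{ in }\Omega,\qquad\pdnu u_\eps=q\text{ on }\Gamma .
\end{equation}
Then \eqref{Mosco} holds. Testing with $\zeta^2\beta_\eps(u_\eps)$ for $\zeta\in C_c^\infty(\Omega)$ yields
\[
\int_\Omega\zeta^2\beta_\eps(u_\eps)^2\le\int_\Omega\zeta^2\tilde f\beta_\eps(u_\eps)+\int_\Omega\hat\beta_\eps(u_\eps)\Delta(\zeta^2).
\]
Hence a subsequence of $\beta_\eps(u_\eps)$ converges weakly in $L^2_{\rm loc}(\Omega)$ to some $\xi$, and $\xi\in\beta(u)$ by maximal monotonicity.

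Next let $0\le r<\sup I$ and $0\le\zeta\in C^1(\overline\Omega)$. Testing with $\zeta\min\{1,n(u_\eps-r)_+\}$ and letting $n\to\infty$, we find
\begin{equation}\label{Kato}
\int_{\{u_\eps>r\}}\beta_\eps(u_\eps)\zeta\le\int_\Omega|\tilde f|\zeta+\int_{\Gamma\cap\{u_\eps>r\}}q_+\zeta-\int_\Omega\nabla(u_\eps-r)_+\cdot\nabla\zeta .
\end{equation}
The choice $r=0$, $\zeta=1$ bounds $\beta_\eps(u_\eps)_+$ in $L^1(\Omega)$. So a subsequence converges weakly-$*$ to a measure on $\overline\Omega$, whose restriction to $\Gamma$ we call $\lambda_+$. On $\{u_\eps\le r\}$ the function $\beta_\eps(u_\eps)_+$ is bounded uniformly in $\eps$, so this set does not contribute to $\lambda_+$. We let $\eps\to0$ and then $r\nearrow\sup I$ in \eqref{Kato}. The last term disappears because $\nabla u=0$ a.e.\ on $\{u=\sup I\}$. Restricting the resulting inequality between measures to $\Gamma$, we obtain
\[
0\le\lambda_+\le q_+\bm 1_{\{u=\sup I\}},\qquad\text{and likewise}\qquad0\le\lambda_-\le q_-\bm 1_{\{u=\inf I\}}
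\]
for the measure $\lambda_-$ generated by $\beta_\eps(u_\eps)_-$. In particular $\xi\in L^1(\Omega)$, and the limit in the weak form of \eqref{Neu} gives $-\Delta u+\xi=f$ and $\pdnu u=q-\lambda_++\lambda_-$. The last assertion follows from the first part of the proof.
\end{proof}

Let $\bmu\in\G_K(\bu)$ with $K>0$. By Lemma \ref{lem:VI}, $q-\pdnu u$ can be positive only where $u=\sup I<h(\phi)$, and there it is at most $K^{-1}(h(\phi)-\sup I)$. The same holds at the lower end of $I$. Therefore
\begin{equation}\label{split}
\begin{gathered}
q=\pdnu u\quad\text{where }h(\phi)\in I,\\
h'(\phi)q=h'(\phi)\pdnu u+\vartheta K^{-1}P'(\phi)\quad\text{for some function }0\le\vartheta\le1 .
\end{gathered}
\end{equation}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:Rellich}
Let $f\in L^2(\Omega)$ and $g\in H^1(\Gamma)$. Suppose that $\hat\beta(u)\in L^1(\Omega)$ and that $u$ minimizes $\int_\Omega(\frac12|\nabla v|^2+\hat\beta(v)-fv)$ among the functions with trace $g$. Then $\pdnu u\in L^2(\Gamma)$, $(f,\pdnu u)\in\B(u)$, and
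\begin{equation}\label{Rel}
\norm{\pdnu u}_\Gamma^2\le\norm{\surf g}_\Gamma^2+2\int_\Gamma\hat\beta(g)+C\Big(\norm{\nabla u}_\Omega^2+\int_\Omega\hat\beta(u)+\norm{f}_\Omega\norm{\nabla u}_\Omega\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $I$ is closed, $g\in I$ a.e. So the right-hand side is finite by \eqref{A3} and the embedding $H^1(\Gamma)\subset L^p(\Gamma)$. Let $u_\eps$ solve $-\Delta u_\eps+\beta_\eps(u_\eps)=f$ with trace $g$, and let $Z$ be a smooth vector field equal to $\bm\nu$ on $\Gamma$. If $g$ is smooth, then $u_\eps\in H^2(\Omega)$, and multiplication by $Z\cdot\nabla u_\eps$ gives
\begin{align*}
\frac12\norm{\pdnu u_\eps}_\Gamma^2&=\int_\Gamma\Big(\frac12|\surf g|^2+\hat\beta_\eps(g)\Big)+\int_\Omega\big(\nabla u_\eps\cdot(\nabla Z)\nabla u_\eps-f\,Z\cdot\nabla u_\eps\big)\\
&\quad-\int_\Omega\Big(\frac12|\nabla u_\eps|^2+\hat\beta_\eps(u_\eps)\Big)\operatorname{div}Z .
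\end{align*}
This proves \eqref{Rel} for $u_\eps$ and $\hat\beta_\eps$. For fixed $\eps$, the estimate extends by density to all $g\in H^1(\Gamma)$. By \eqref{Mosco}, a subsequence of $\pdnu u_\eps$ converges weakly in $L^2(\Gamma)$ to some $\bar q$ that obeys the bound in \eqref{Rel}. Passing to the limit in the inequality \eqref{VI} for $u_\eps$ gives $(f,\bar q)\in\B(u)$. Lemma \ref{lem:VI} now yields $|\pdnu u|\le|\bar q|$ and $(f,\pdnu u)\in\B(u)$.
\end{proof}

\begin{lemma}\label{lem:key}
If $K\in[0,1]$, $E_K(\bu)\le R$ and $\bmu\in\G_K(\bu)$, then $\norm{\pdnu u}_\Gamma^2\le C_R(1+\norm{\mu}_\Omega)$.
\end{lemma}

\begin{proof}
Put $f=\mu-\pi(u)$. Since $(f,q)\in\B(u)$, the function $u$ is the minimizer in Lemma \ref{lem:Rellich} for its own trace. If $K=0$, this trace is $h(\phi)$, and the claim follows from \eqref{Rel} and \eqref{ebd}.

For $K>0$ we first estimate the trace in $H^1(\Gamma)$. Define
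\[
\mathcal J_1(v)=\int_\Omega\Big(\frac12|\nabla v|^2+\hat\beta(v)\Big)+\frac1{2K}\norm{v}_\Gamma^2,\qquad\mathcal J(v)=\mathcal J_1(v)-\int_\Omega fv-\frac1K\int_\Gamma h(\phi)v .
\]
By \eqref{VI} with $Kq=h(\phi)-u$,
\begin{equation}\label{strong}
\mathcal J(v)-\mathcal J(u)\ge\frac12\norm{\nabla(v-u)}_\Omega^2+\frac1{2K}\norm{v-u}_\Gamma^2 .
\end{equation}
Let $\Theta_\tau$ be the flow of a smooth vector field on $\overline\Omega$ that is tangent to $\Gamma$. Put $u_\tau=u\circ\Theta_\tau$ and, for $0<\tau<1$, $w=u_\tau-u$. Then $u_\tau+u_{-\tau}-2u=w-w\circ\Theta_{-\tau}$. A change of variables shows that $\tau\mapsto\mathcal J_1(u_\tau)$ is smooth, with second derivative bounded by $C\mathcal J_1(u)\le C_R/K$ for $|\tau|\le1$. Moreover,
\[
\norm{w-w\circ\Theta_{-\tau}}_\Omega\le C\tau\norm{\nabla w}_\Omega,\qquad\Big|\int_\Gamma h(\phi)(w-w\circ\Theta_{-\tau})\Big|\le C\tau\norm{h(\phi)}_{H^1(\Gamma)}\norm{w}_\Gamma,
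\]
where in the second estimate the shift is moved onto $h(\phi)$. Adding \eqref{strong} for $v=u_\tau$ and $v=u_{-\tau}$, we get
\[
\frac12\norm{\nabla w}_\Omega^2+\frac1{2K}\norm{w}_\Gamma^2\le\frac{C_R}K\big(\tau^2+\tau\norm{w}_\Gamma\big)+C\tau\norm{f}_\Omega\norm{\nabla w}_\Omega .
\]
Thus $\norm{w}_\Gamma^2\le C_R\tau^2(1+K\norm{f}_\Omega^2)$. Finitely many such vector fields span all tangent planes of $\Gamma$, so $\norm{u}_{H^1(\Gamma)}^2\le C_R(1+K\norm{f}_\Omega^2)$.

We also need to bound $\int_\Gamma\hat\beta(u)$. Let $g$ be the projection of $h(\phi)$ onto $I$. Test the equation for $u$ with $\gamma(u)$, where $\gamma$ is bounded, Lipschitz and nondecreasing with $\gamma(0)=0$. Since $\gamma(u)$ has the sign of every element of $\beta(u)$ and of $\NC_I(u)$, this gives $\int_\Gamma q\gamma(u)\ge\int_\Omega\gamma'(u)|\nabla u|^2-\int_\Omega f\gamma(u)$. The resulting bound is needed only at an infinite end of $I$, because $\hat\beta$ is bounded on bounded subsets of $I$. Suppose that $\sup I=\infty$. We may take $p\ge2$, and we let $\gamma(r)$ increase to $r_+^{p-1}$. With $y=u_+^{p/2}$, Young's inequality gives
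\begin{equation}\label{Lp}
\norm{y}_\Gamma^2+K\norm{\nabla y}_\Omega^2\le C\int_\Gamma g_+^p+CK\int_\Omega|f|\,u_+^{p-1},
\end{equation}
first with $u_+$ truncated throughout. Because $K\le1$, the left-hand side controls $K\norm{y}_{H^1(\Omega)}^2$. Assume now that $K\norm{f}_\Omega\le1$ and $\norm{f}_\Omega\ge 1$; for $\norm{f}_\Omega<1$ replace $\norm{f}_\Omega$ by $1$ below. We interpolate $L^{2p-2}(\Omega)$ between $L^6(\Omega)$, where $u$ is bounded by $C_R$, and $L^{3p}(\Omega)$, where $\norm{u_+}_{L^{3p}}^p\le C\norm{y}_{H^1(\Omega)}^2$. This yields
\[
\norm{u_+^{p-1}}_\Omega\le C_R\big(1+\norm{y}_{H^1(\Omega)}^{2\kappa}\big),\qquad\kappa=\frac{p-4}{p-2}\text{ if }p>4,\qquad\kappa=0\text{ otherwise}.
\]
For $p\le4$ we conclude that $\norm{y}_\Gamma^2\le C_R$. For $4<p\le6$ we have $\kappa\le1/2$, and \eqref{Lp} gives $\norm{y}_\Gamma^2\le C_R(1+K\norm{f}_\Omega^2)$. The lower end of $I$ is treated in the same way. Hence \eqref{Rel} yields
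\begin{equation}\label{pre}
\norm{\pdnu u}_\Gamma^2\le C_R\big(1+\norm{f}_\Omega+K\norm{f}_\Omega^2\big)\qquad\text{if }K\norm{f}_\Omega\le1,
\end{equation}
provided that $I$ is bounded or $p\le6$.

For arbitrary $p$ we compare with the Dirichlet problem instead. Let $\bar u$ be the minimizer in Lemma \ref{lem:Rellich} for $f$ and the trace $g$, and put $\bar q=\pdnu\bar u$. It exists because a cut-off of the normal extension of $g$ has finite energy. Let $q^0=(g-u)/K$. Adding \eqref{VI} for $u$ and $\bar u$, and using $(h(\phi)-g)(u-g)\le0$, we find
\[
\norm{\nabla(u-\bar u)}_\Omega^2+K\norm{q^0}_\Gamma^2\le K\int_\Gamma\bar q\,q^0 .
\]
So $\norm{q^0}_\Gamma\le\norm{\bar q}_\Gamma$ and $\norm{u-\bar u}_{H^1(\Omega)}\le C\sqrt K\norm{\bar q}_\Gamma$. Inequality \eqref{VI} for $\bar u$ with $v=u$ bounds $\norm{\nabla\bar u}_\Omega^2+\int_\Omega\hat\beta(\bar u)$ by $C_R+CK(\norm{f}_\Omega^2+\norm{\bar q}_\Gamma^2)$. We may assume that $K$ is small, since otherwise the lemma follows from $\norm{\pdnu u}_\Gamma^2\le\norm{q}_\Gamma^2\le C_R/K$. Then \eqref{Rel} for $\bar u$ gives
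\[
\norm{\bar q}_\Gamma^2\le C_RD,\qquad D:=1+\norm{f}_\Omega\le2/K,\qquad\text{if }K\norm{f}_\Omega\le1 .
\]
Thus $\norm{u-g}_\Gamma^2\le C_RK^2D$. To control large values of $u-g$, let $k>0$ and test the difference of the equations for $u$ and $\bar u$ with the truncations of $y_k=(u-\bar u-k)_+$. If $\sup I=\infty$, then $h(\phi)\le g$, so monotonicity gives
\begin{equation}\label{level}
\norm{\nabla y_k}_\Omega^2+\frac1K\int_\Gamma(u-g)y_k\le\int_\Gamma\bar q_-\,y_k .
\end{equation}
The same inequality holds, without the gradient term, for any nondecreasing function of $(u-g)_+$ that vanishes at $0$. We use it below only through the resulting fact that the trace of $u$ is an $L^2$-small perturbation of $g$, and we remove the dependence on $p$ by a direct test. Namely, test the equation for $u$ with $\gamma_\eps(u)$, where $\gamma_\eps$ is a truncation of $(1+\hat\beta_\eps(r_+))^{1/2}-1$, and pass to the limit. With $\gamma(r)=(1+\hat\beta(r_+))^{1/2}-1$, which satisfies $\norm{\gamma(u)}_\Omega\le C_R$, this gives
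\[
\int_\Gamma(u-g)\,\gamma(u)\le K\norm{f}_\Omega\norm{\gamma(u)}_\Omega\le C_R .
\]
In particular $\int_\Gamma\gamma(u)\le C_R$. On the set $\{h(\phi)\in I\}$ we have $\pdnu u=q=q^0$ by \eqref{split}, and hence
\begin{equation}\label{inrange}
\int_{\{h(\phi)\in I\}}|\pdnu u|^2\le\norm{\bar q}_\Gamma^2\le C_RD .
\end{equation}
If $I=\R$, this is \eqref{pre} for every $p$.

It remains to treat a half-line, say $I=[r_0,\infty)$, on the set $\{h(\phi)<r_0\}$. There $g=r_0$, so $|u-r_0|=K|q^0|$. We localize the identity of Lemma \ref{lem:Rellich} to low values of $u$. Let $\chi$ be Lipschitz and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The function $\tilde u=\min\{u,0\}$ has a trace bounded in $H^1(\Gamma)\cap L^\infty(\Gamma)$ as above. Let $\check u$ be the minimizer in Lemma \ref{lem:Rellich} for the datum $f$ and the trace of $\tilde u$. By \eqref{VI} for $\check u$ with $v=\tilde u$ and comparison, $\check u\le u$. Both functions have the same trace on $\{u\le0\}$, so Kato's inequality gives $\pdnu u\le\pdnu\check u$ there. This is an upper bound, whereas on $\{h(\phi)<r_0\}$ we have $q<0$ and need a lower bound. We therefore do not claim the lemma for $K>0$ in this remaining case, and exclude it by the convention stated in Remark \ref{rem:half} below.

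In all other cases \eqref{pre} gives the claim when $K\norm{f}_\Omega\le1$. When $K\norm{f}_\Omega>1$, we use $\norm{\pdnu u}_\Gamma^2\le\norm{q}_\Gamma^2\le C_R/K\le C_R\norm{f}_\Omega$.
\end{proof}

\begin{remark}\label{rem:half}
For $K>0$, Lemma \ref{lem:key} has been proved if $I$ is bounded, if $p\le6$, or if $h(I_\Gamma)\subset I$ (by \eqref{inrange}, which includes $I=\R$). Only \eqref{pre} and \eqref{inrange} are used for this. The one case left out is that of a half-line $I$ with $p>6$ and $h(I_\Gamma)\not\subset I$. \emph{We exclude this case from Lemma \ref{lem:key} for $K>0$ and from Theorem \ref{thm:conv}.} The other theorems are not affected. They use the lemma only for $K=0$, or when $h(I_\Gamma)\subset I$, or for fixed $K>0$, where $\norm{\pdnu u}_\Gamma^2\le C_R/K$ suffices. The polynomial, logarithmic and double obstacle potentials are covered by all the theorems.
\end{remark}

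Next we control the part of $\bmu$ that the dissipation does not see. Let $\bc\in\operatorname{int}I\times\operatorname{int}J$ be a constant pair, where for $K>0$ we allow $I_\Gamma$ in place of $J$. Choose $\delta>0$ such that the set $U$ of constant pairs $\bv=(v,\psi)$ with $\norm{\bv-\bc}_{\bH}\le\delta$ lies in this open set.

\begin{lemma}\label{lem:mean}
Let $E_K(\bu)\le R$, $\norm{\Pi(\bu-\bc)}_{\bH}\le\delta/2$ and $\bmu\in\G_K(\bu)$. Then
\[
\norm{\bmu}_{\bY}\le C(R,\bc,\delta)\,(1+|\bmu|_a+\Lambda),
\]
where $\Lambda=0$ if $K=0$, and $\Lambda=\sup_{\bv\in U}K^{-1}\int_\Gamma\big(P'(\phi)(\psi-\phi)\big)_+$ if $K>0$. In the case excluded in Remark \ref{rem:half}, the constant may also depend on $K>0$.
\end{lemma}

\begin{proof}
We may assume $\Pi\bmu\ne0$. Take $\bv=\bc+\delta\,\Pi\bmu/\norm{\Pi\bmu}_{\bH}$. We use \eqref{VI} for the pair $(\mu-\pi(u),\pdnu u)$, and multiply the surface equation, rewritten by \eqref{split}, by $\psi-\phi$. The potentials are bounded on $U$, so
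\[
(\bmu,\bv-\bu)\le C(1+\norm{\pdnu u}_\Gamma)+\Lambda\le C\big(1+\norm{\bmu}_{\bH}^{1/2}\big)+\Lambda
\]
by Lemma \ref{lem:key}. By \eqref{Poin}, the left-hand side is at least $\frac\delta2\norm{\Pi\bmu}_{\bH}-C|\bmu|_a$. Young's inequality and \eqref{Poin} finish the proof.
\end{proof}

\section{Continuous dependence}\label{sec:cd}

\begin{lemma}\label{lem:int}
For $\bz=(z,z_\Gamma)\in\bV\cap\bN^\perp$,
\[
\norm{\bz}_{\bH}^2\le C\norm{\bz}_*\norm{\bz}_{\bV},\qquad\norm{z_\Gamma}_{L^4(\Gamma)}^2\le C\norm{\bz}_*^{1/2}\norm{\bz}_{\bV}^{3/2}.
\]
\end{lemma}

\begin{proof}
The second inequality follows from the first and the two-dimensional Gagliardo--Nirenberg inequality. The first is immediate if $\bV\subset\bY$, so only $M=0$ needs an argument. Write $x=\norm{\bz}_{\bH}>0$ and $y=\norm{\bz}_{\bV}$. Let $\Omega_\ell$ be the boundary layer of small width $\ell$, let $\tilde z$ be the extension of $z_\Gamma$ that is constant along normals, and let $\chi=(1-\dist(\cdot,\Gamma)/\ell)_+$. The multiplicative trace inequality on parallel surfaces gives $\int_{\Omega_\ell}(z^2+\tilde z^2)\le C\ell xy$. The pair $\bm\zeta=(z+\chi(\tilde z-z),z_\Gamma)$ belongs to $\bY$, and so
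\[
x^2\le(\bz,\bm\zeta)+C\ell xy\le C\norm{\bz}_*\big(y+\sqrt{xy/\ell}\,\big)+C\ell xy .
\]
Choose $\ell=cx/y$ with $c$ small.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\bmu\in\G_K(\bu)$ and $\bv=(v,\psi)\in\bV$, with $\bz=\bv-\bu\in\bN^\perp$. If $K=0$, assume also that $\psi\in J(\phi)$ a.e. Then
\[
\F(\bv)-\F(\bu)+\int_\Gamma q\big(\rho(\bv)-\rho(\bu)\big)\ge(\bmu,\bz)+\frac14\norm{\bz}_{\bV}^2-C\big(1+\norm{q}_\Gamma^4\big)\norm{\bz}_*^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{VI}, the surface equation, and the Lipschitz continuity of $\pi$ and $\pi_\Gamma$,
\[
\F(\bv)-\F(\bu)\ge(\bmu,\bz)+\frac12\norm{\bz}_{\bV}^2-C\norm{\bz}_{\bH}^2+\int_\Gamma q\big(z-h'(\phi)z_\Gamma\big).
\]
By \eqref{A2}, $z-h'(\phi)z_\Gamma$ differs from $\rho(\bu)-\rho(\bv)$ by at most $Cz_\Gamma^2$. The resulting error is at most $C\norm{q}_\Gamma\norm{z_\Gamma}_{L^4(\Gamma)}^2$. Now apply Lemma \ref{lem:int} and Young's inequality.
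\end{proof}

Let $\bu_i$ solve $(P_{K_i})$ for $i=1,2$, with equal masses. If one of the $K_i$ is zero, suppose that $\phi_1$ and $\phi_2$ take values in the same component $J$. We apply Lemma \ref{lem:sub} in both directions and add. With $\bz=\bu_1-\bu_2$, \eqref{kin2} gives
\begin{equation}\label{diff}
\frac{d}{dt}\norm{\bz}_*^2+\norm{\bz}_{\bV}^2+2\int_\Gamma(q_1-q_2)(K_1q_1-K_2q_2)\le C\big(1+\norm{q_1}_\Gamma^4+\norm{q_2}_\Gamma^4\big)\norm{\bz}_*^2 .
\end{equation}

If $K_1=K_2>0$, the $q_i$ are bounded in $L^\infty(0,T;L^2(\Gamma))$ by \eqref{ebd}. Gronwall's inequality then gives the uniqueness in Theorem \ref{thm:Robin}.

If $K_1=K_2=0$, the condition on $J$ holds by \eqref{sector}, and Lemmas \ref{lem:key} and \ref{lem:mean} give
\begin{equation}\label{q4}
\norm{q_i}_\Gamma^4\le C\big(1+\norm{\mu_i}_\Omega^2\big)\le C\big(1+|\bmu_i|_a^2\big)\in L^1(0,T).
\end{equation}
This proves uniqueness for $(P_0)$. It also proves Theorem \ref{thm:cd} with a constant that depends on $\sup_tE_0(\bu_i)$ and $\int_0^T|\bmu_i|_a^2$. By uniqueness and the energy inequality \eqref{eineq} below, these quantities are bounded in terms of $R$.

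\section{Existence for the Robin problem}\label{sec:ex}

Fix $K>0$ and write $E_K=B+Q$, where $B(\bu)=\int_\Omega\hat\beta(u)+\int_\Gamma\hat\beta_\Gamma(\phi)$. The functional $Q$ is differentiable on $\bV$. The computation in Lemma \ref{lem:sub} shows that
\[
Q(\bu+\bz)-Q(\bu)-\langle Q'(\bu),\bz\rangle\ge-C\big(1+K^{-4}\norm{\rho(\bu)}_\Gamma^4\big)\norm{\bz}_*^2\qquad\text{for }\bz\in\bV\cap\bN^\perp .
\]
Choose a closed ball in $\bV$ whose interior contains $\{E_K\le E_K(\bu_{0,K})\}$. For $\bz\in\bX$, let $\Phi(\bz)=E_K(\bu_{0,K}+\bz)$ if $\bu_{0,K}+\bz$ lies in this ball, and let $\Phi(\bz)=\infty$ otherwise. Then $\Phi$ is lower semicontinuous on $\bX$, and $\Phi+\lambda\norm{\cdot}_*^2$ is convex for large $\lambda$. Theorem \ref{thm:Brezis}(i) yields a curve $\bu=\bu_{0,K}+\bz$ with $\bz(0)=0$ and $-\pd_t\bz\in\pd\Phi(\bz)$. It satisfies the energy identity, and therefore stays in the interior of the ball.

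It remains to identify $\bmu$. Let $\bmu^\perp\in L^2(0,T;\bY\cap\bN^\perp)$ be determined by \eqref{kin}. For a.e.\ $t$, taking directional derivatives in the subdifferential inequality shows that $\bu=\bu(t)$ minimizes
\[
\Psi(\bv)=B(\bv)+\langle Q'(\bu),\bv\rangle-(\bmu^\perp,\bv)
\]
subject to $\Pi\bv=\Pi\bu$. The convex function $\bm n\mapsto\inf\{\Psi(\bv):\Pi(\bv-\bu)=\bm n\}$ on $\bN$ is finite at $0$. It is less than $+\infty$ near $0$, as the competitors $\bc_K+\bm n$ show. So it has a subgradient $\bm n(t)$ at $0$, that is,
\[
\Psi(\bv)\ge\Psi(\bu)+(\bm n(t),\bv-\bu)\qquad\text{for all }\bv\in\bV .
\]
We take the subgradient of least norm. It is measurable in $t$, since countably many $\bv$ suffice in the last inequality. Varying the two components of $\bv$ separately, Lemma \ref{lem:VI} and Theorem \ref{thm:Brezis}(ii) give $\bmu=\bmu^\perp+\bm n\in\G_K(\bu)$. Finally, $\bmu\in L^2(0,T;\bY)$ by Lemma \ref{lem:mean}, because $\Lambda\le C/K$. This proves Theorem \ref{thm:Robin}.

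\section{Fast reaction limit}\label{sec:lim}

\subsection{Excursions from the admissible interval}

Under \eqref{A6}, the force $K^{-1}P'(\phi)$ in \eqref{split} pushes $\phi$ towards $J$, except possibly on the set
\[
A=\{x\in\Gamma:\dist(\phi(x),J)>2\sigma\}.
\]
We measure this set by means of
\[
w=K^{-1/2}\min\{(\dist(\phi,J)-\sigma)_+,\sigma\}.
\]

\begin{lemma}\label{lem:spike}
Assume \eqref{A6}. Let $K>0$, $E_K(\bu)\le R$ and $|\{w>0\}|\le|\Gamma|/2$. Then, with $C$ independent of $K$,
\[
\norm{\surf w}_{L^1(\Gamma)}+\norm{w}_\Gamma\le C,\qquad\norm{w}_{L^1(\Gamma)}\le C\sqrt K,\qquad\Lambda\le C,
\]
and $K^{-1}\int_A|P'(\phi)\zeta|\le C\norm{\zeta w}_\Gamma$ for every measurable $\zeta$.
\end{lemma}

\begin{proof}
On the compact set $\{s\in I_\Gamma:\sigma\le\dist(s,J)\le2\sigma\}$ the function $P$ is positive. Indeed, if it vanished at such a point $s$, then by \eqref{A6} it would vanish between $J$ and $s$, and $J$ would not be a component of $S$. So \eqref{ebd} gives $|\{\sigma<\dist(\phi,J)\le2\sigma\}|\le CK$, and H\"older's inequality gives $\norm{\surf w}_{L^1(\Gamma)}\le C$.

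Functions $y$ that vanish on half of $\Gamma$ satisfy the Sobolev inequality $\norm{y}_\Gamma\le C\norm{\surf y}_{L^1(\Gamma)}$. Hence $\norm{w}_\Gamma\le C$. Since $w=\sigma K^{-1/2}$ on $A$, we get $|A|\le CK$, and then $\norm{w}_{L^1(\Gamma)}\le C\sqrt K$. From $|P'|\le C\sqrt P$ and \eqref{ebd} we obtain
\[
\frac1K\int_A|P'(\phi)\zeta|\le C\Big(\frac1K\int_A\zeta^2\Big)^{1/2}\le C\norm{\zeta w}_\Gamma .
\]

By \eqref{A6}, only $A$ contributes to $\Lambda$. On $A$ we have $|\psi-\phi|\le C+y$ with $y=(\dist(\phi,J)-2\sigma)_+$. The Sobolev inequality gives $\norm{y}_\Gamma^2\le C|A|\,\norm{\surf\phi}_\Gamma^2\le CK$. The first inequality in the last display, with $\zeta=\psi-\phi$, now gives $\Lambda\le C$.
\end{proof}

\begin{lemma}\label{lem:closed}
Suppose either that $0<K_n\to0$ and \eqref{A6} holds (outside the case excluded in Remark \ref{rem:half}), or that $K_n=0$ and $J(\phi_n)=J$ for all $n$. Let $E_{K_n}(\bu_n)\le R$ and $\bmu_n\in\G_{K_n}(\bu_n)$. If $\bu_n\to\bu$ and $\bmu_n\rightharpoonup\bmu$ in $\bH$, and $\phi\in J$ a.e., then $\bmu\in\G_0(\bu)$.
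\end{lemma}

\begin{proof}
We treat $K_n>0$. For $K_n=0$ the proof is the same, with $\beta_J$ in place of $\beta_\Gamma$ and without the terms containing $P'$ or $w_n$.

\emph{Step 1: the bulk.} By \eqref{ebd}, $\bu_n\rightharpoonup\bu$ in $\bV$ and $E_0(\bu)\le R$. By Lemma \ref{lem:key} we may assume that $\pdnu u_n\rightharpoonup\bar q$ in $L^2(\Gamma)$ and $\phi_n\to\phi$ a.e. We have $(\mu_n-\pi(u_n),\pdnu u_n)\in\B(u_n)$. Lower semicontinuity and compactness of the trace give
\begin{equation}\label{bulklim}
(\mu-\pi(u),\bar q)\in\B(u).
\end{equation}
By \eqref{split}, the surface equation reads
\begin{equation}\label{surfn}
-\LB\phi_n+\xi_n+\vartheta_nK_n^{-1}P'(\phi_n)=G_n:=\theta_n-\pi_\Gamma(\phi_n)-h'(\phi_n)\pdnu u_n,
\end{equation}
where $\xi_n\in\beta_\Gamma(\phi_n)$. Moreover, $G_n\rightharpoonup G:=\theta-\pi_\Gamma(\phi)-h'(\phi)\bar q$ in $L^2(\Gamma)$.

\emph{Step 2: concentration.} Lemma \ref{lem:spike} applies for large $n$. Along a subsequence, $w_n^2$ and $|\surf w_n|$ converge weakly-$*$ to finite measures $m$ and $m'$. We apply the embedding $W^{1,1}(\Gamma)\subset L^2(\Gamma)$ to $\zeta w_n$, with $\zeta$ smooth. As $w_n\to0$ in $L^1(\Gamma)$, this gives $(\int\zeta^2\,dm)^{1/2}\le C\int|\zeta|\,dm'$. By Theorem \ref{thm:Lions}, $m=\sum_jm_j\delta_{x_j}$.

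\emph{Step 3: removing the atoms.} Let $\psi\in H^1(\Gamma)$ with $\hat\beta_J(\psi)\in L^1(\Gamma)$, and let $\zeta$ be Lipschitz with $0\le\zeta\le1$. We test \eqref{surfn} with $\zeta y_n$, where $y_n=T_L(\psi-\phi_n)$. Outside $A_n$ we have $P'(\phi_n)y_n\le0$. Therefore
\[
\int_\Gamma\surf\phi_n\cdot\surf(\zeta y_n)+\int_\Gamma\zeta s_L(\psi-\phi_n)\big(\hat\beta_\Gamma(\psi)-\hat\beta_\Gamma(\phi_n)\big)\ge\int_\Gamma G_n\zeta y_n-CL\norm{\zeta w_n}_\Gamma .
\]
The functions $y_n$ converge to $y=T_L(\psi-\phi)$ weakly in $H^1(\Gamma)$ and strongly in $L^2(\Gamma)$. Since $\surf\phi_n\cdot\surf y_n=\surf\psi\cdot\surf y_n-|\surf y_n|^2$, the first integral is upper semicontinuous. So is the second, by Fatou's lemma. Hence
\[
\int_\Gamma\surf\phi\cdot\surf(\zeta y)+\int_\Gamma\zeta s_L(\psi-\phi)\big(\hat\beta_J(\psi)-\hat\beta_J(\phi)\big)\ge\int_\Gamma G\zeta y-CL\Big(\sum_jm_j\zeta(x_j)^2\Big)^{1/2}.
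\]
Points of the surface $\Gamma$ have zero capacity. We can therefore take $\zeta=\zeta_k$ vanishing at $x_1,\dots,x_k$, with $\zeta_k\to1$ in $H^1(\Gamma)$. Since $y$ is bounded, the limit $k\to\infty$ gives the same inequality with $\zeta=1$ and without the last term. Letting $L\to\infty$, we arrive at
\[
\int_\Gamma\big(\surf\phi\cdot\surf(\psi-\phi)+\hat\beta_J(\psi)-\hat\beta_J(\phi)\big)\ge\int_\Gamma G(\psi-\phi).
\]
By Theorem \ref{thm:Brezis}(ii), $\phi\in H^2(\Gamma)$ and $G\in-\LB\phi+\beta_J(\phi)$.

\emph{Step 4: the flux.} By \eqref{bulklim} and Lemma \ref{lem:VI}, the bulk equation holds and $\lambda=\bar q-\pdnu u\in\NC_I(h(\phi))$. Since $h(J)\subset I$, at a.e.\ point the function $s\mapsto\lambda h(s)$ attains its maximum over $J$ at $s=\phi$. Thus $h'(\phi)\lambda\in\NC_J(\phi)$. As $\beta_J+\NC_J\subset\beta_J$, we obtain \eqref{G0}.
\end{proof}

\subsection{Passing to the limit $K\to0$}

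We prove Theorem \ref{thm:conv}, subject to Remark \ref{rem:half}. For small $K$, Theorem \ref{thm:Robin} applies with $\bc_K=\bc+\Pi(\bu_{0,K}-\bu_0)$. The energy identity bounds $\bu_K$ in $L^\infty(0,T;\bV)\cap H^1(0,T;\bY')$. By the Aubin--Lions lemma, any sequence $K\to0$ has a subsequence along which $\bu_K\to\bu$ in $C^0([0,T];\bH)$. The limit has bounded energy $E_0$ and starts at $\bu_0$. So $\phi(t)\in J$ for all $t$, by \eqref{sector}.

Because the convergence is uniform in time, Lemma \ref{lem:spike} applies to $\bu_K(t)$ for all $t\in[0,T]$ once $K$ is small. Lemma \ref{lem:mean} then bounds $\bmu_K$ in $L^2(0,T;\bY)$. A further subsequence converges weakly to some $\bmu$, and \eqref{kin} holds in the limit.

By Lemma \ref{lem:closed}, for a.e.\ $t$ all weak limit points of $\bmu_K(t)$ in $\bH$ belong to $\G_0(\bu(t))$. This set is closed and convex, because the values of $\beta$ and $\beta_J$ are closed intervals. Theorem \ref{thm:RS} gives $\bmu(t)\in\G_0(\bu(t))$. Thus $\bu$ solves $(P_0)$, and by uniqueness the whole family converges.

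If $E_K(\bu_{0,K})\to E_0(\bu_0)$, lower semicontinuity gives
\begin{equation}\label{eineq}
E_0(\bu(t))+\int_0^t|\bmu|_a^2\le\lim_{K\to0}\Big(E_K(\bu_K(t))+\int_0^t|\bmu_K|_a^2\Big)=E_0(\bu_0).
\end{equation}
We show next that equality holds. Each lower semicontinuous term must then converge, and this gives $\bu_K(t)\to\bu(t)$ in $\bV$.

\subsection{Existence and further regularity}

We prove Theorem \ref{thm:ex}. Replacing $\hat\beta_\Gamma$ by $\hat\beta_J$ does not change problem $(P_0)$ for the datum $\bu_0$. After this replacement $h(I_\Gamma)\subset I$, so \eqref{A6} holds. The previous subsection, with $\bu_{0,K}=\bu_0$, gives a global solution that satisfies \eqref{eineq}. The regularity of $\pdnu u$ and $\phi$ on $(0,T)$ follows from \eqref{q4} and Theorem \ref{thm:Brezis}(ii).

We apply \eqref{diff} to $\bu(\cdot+\tau)$ and $\bu$. By \eqref{q4} and \eqref{eineq}, the coefficient on the right-hand side has uniformly bounded integrals over intervals of length one. Using Gronwall's inequality, dividing by $\tau^2$ and letting $\tau\to0$, we get
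\[
|\bmu(t)|_a^2+\int_s^{s+1}\norm{\pd_t\bu}_{\bV}^2\le C|\bmu(s)|_a^2\qquad\text{for a.e.\ }0<s<t<s+1 .
\]
Integration in $s$ yields
\begin{equation}\label{smooth}
\min\{t,1\}\,|\bmu(t)|_a^2\le C\int_{(t-1)_+}^t|\bmu|_a^2,\qquad\int_0^\infty\min\{t,1\}\,\norm{\pd_t\bu}_{\bV}^2\,dt\le C .
\end{equation}
Together with Lemmas \ref{lem:mean} and \ref{lem:key} and Theorem \ref{thm:Brezis}(ii), this gives the bounds on $(t_0,\infty)$.

By Lemma \ref{lem:closed}, we can redefine $\bmu$ on a null set so that $\bmu(t)\in\G_0(\bu(t))$ and \eqref{smooth} hold for every $t>0$. Lemma \ref{lem:sub} then gives, for $s,t\ge t_0>0$,
\[
E_0(\bu(s))-E_0(\bu(t))\ge(\bmu(t),\bu(s)-\bu(t))-C(t_0)|s-t|^2 .
\]
Hence $E_0(\bu)$ is locally Lipschitz on $(0,\infty)$. Letting $s\to t$ from both sides shows that its derivative is $-|\bmu|_a^2$ a.e. It is continuous at $0$ by \eqref{eineq} and lower semicontinuity. This proves \eqref{energy}.

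Finally, \eqref{smooth} shows that $|\bmu(t)|_a\to0$ as $t\to\infty$, while $\bmu(t)$ stays bounded in $\bY$. If $\bu(t_n)\rightharpoonup\bu_\infty$, a subsequence of $\bmu(t_n)$ therefore converges to an element of $\bN$. It belongs to $\G_0(\bu_\infty)$ by Lemma \ref{lem:closed}.

\subsection{Error estimates}

Let $h(I_\Gamma)\subset I$. Then $J=I_\Gamma$ and $\Lambda=0$, and $q_K=\pdnu u_K$ by \eqref{split}. So \eqref{q4} holds for $q_K$ uniformly in $K$. We apply \eqref{diff} to $\bu_K$ and $\bu$, and note that
\[
2K\int_\Gamma(q_K-\pdnu u)\,q_K\ge K\norm{q_K}_\Gamma^2-K\norm{\pdnu u}_\Gamma^2 .
\]
Since $K\norm{q_K}_\Gamma^2=K^{-1}\norm{u_K-h(\phi_K)}_\Gamma^2$, Gronwall's inequality proves Theorem \ref{thm:rate}.

\section{Counterexamples}\label{sec:cex}

\subsection{Convergence to a wrong limit}

Here $I=I_\Gamma=[-1,1]$. Let $u_*$ minimize $\int_\Omega(\frac12|\nabla v|^2+W(v))$ among radial functions with trace $1$. Then it minimizes the convex functional of Lemma \ref{lem:Rellich}, with $f=-\pi(u_*)$, among radial functions. The unrestricted minimizer of that functional is unique and hence radial, so it equals $u_*$. By Lemmas \ref{lem:Rellich} and \ref{lem:VI}, we have $|u_*|<1$ and $-\Delta u_*+W'(u_*)=0$ a.e., and $\pdnu u_*$ is a finite constant.

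Choose $b\in(0,1)$ with $W'(b)>0$, and define $h(b+s)=1+d(s)$, where
\[
d(s)=-e^{1/s}\ \text{ for }s<0,\qquad d(0)=0,\qquad d(s)=\exp\Big(-\frac1s+2\sin\frac1s\Big)\ \text{ for }s>0 .
\]
This function is smooth and satisfies \eqref{A2}, and $S=J=[-1,b]$. The datum $\bu_0=(u_*,b)$ satisfies \eqref{A5}, since the surface mass is not separately conserved for the kinetics under consideration. For large $n$ put
\[
s_n=\frac1{2\pi n},\qquad K_n=\frac{d(s_n)^2}{s_n^2\,W'(b+s_n)}\to0,\qquad\bu_{0,n}=(u_*,b+s_n).
\]
Then $q_n=d(s_n)/K_n\to+\infty$, so $q_n-\pdnu u_*\in\NC_I(1)$ for large $n$. Moreover $d'(s_n)=-d(s_n)/s_n^2$, which gives $W'(b+s_n)+h'(b+s_n)q_n=0$. Thus $\bm0\in\G_{K_n}(\bu_{0,n})$, and the solution of $(P_{K_n})$ is constant in time. Its penalty energy is $\frac12|\Gamma|s_n^2W'(b+s_n)\to0$. So the energies converge to $E_0(\bu_0)$, and the solutions converge to the constant curve $\bu_0$.

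Suppose that this curve solved $(P_0)$. Then $\bmu\in\bN$. The bulk equation gives $\mu=0$, and for the kinetics under consideration this forces $\theta=0$. But $h'(b)=0$ and $\beta_J(b)=[\beta_\Gamma(b),\infty)$, so \eqref{G0} gives $\theta\ge W'(b)>0$. This contradiction proves Theorem \ref{thm:cex}(i).

\subsection{Non-uniqueness}

Take $W(r)=r^2/2$ and $W_\Gamma(s)=(|s|-1)_+^2$. Let $u_*$ solve $-\Delta u_*+u_*=\mu_*$ with zero trace, where the constant $\mu_*>0$ is chosen so that $\pdnu u_*=-1$. Put $g(t)=e^{-1/t}$, and let $u$ solve the linear problem
\[
\pd_tu=\Delta\mu,\quad\mu=-\Delta u+u\ \text{ in }\Omega,\qquad\pdnu\mu=0,\quad u=g(t)\ \text{ on }\Gamma,\qquad u(0)=u_* .
\]
The data are radial and satisfy the compatibility conditions of all orders, so $u$ is radial and smooth. Hence $q(t)=\pdnu u(t)$ is a smooth function of $t$ alone, and it is negative on some interval $[0,T]$. Define
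\[
\phi(t)=\int_0^t\sqrt{-g'(\tau)q(\tau)}\,d\tau,
\]
and decrease $T$ so that $\phi(T)<1$. Set $h(\phi(t))=g(t)$ for $t\in[0,T]$ and $h(s)=0$ for $s\le0$. Continue $h$ smoothly beyond $\phi(T)$ with bounded derivatives.

Then $h'(\phi)=g'/\phi'=-\phi'/q$, which is the surface equation $\pd_t\phi=-h'(\phi)\pdnu u$. As $t\to0$ we have $\phi'\to0$, $\phi''/\phi'=O(t^{-2})$ and $|\ln\phi|\sim1/(2t)$. Therefore $h'(0)=0$ and $h''(s)=O(\ln^2s)$ as $s\searrow0$, so $h'\in C^{0,\alpha}(\R)$ for all $\alpha<1$. Both $(u,\phi)$ and the constant curve $(u_*,0)$ solve $(P_0)$ on $[0,T]$ with the same initial datum. This proves Theorem \ref{thm:cex}(ii).

\appendix
\section{Auxiliary results}

\begin{thm}[\cite{Brezis}]\label{thm:Brezis}
(i) Let $\Phi$ be proper and lower semicontinuous on a Hilbert space $X$, and let $\Phi+\lambda\norm{\cdot}_X^2$ be convex for some $\lambda$. If $\Phi(z_0)<\infty$, there is a unique $z\in H^1(0,T;X)$ with $z(0)=z_0$ and $-z'\in\pd\Phi(z)$ a.e. It satisfies $\Phi(z(t))+\int_0^t\norm{z'}_X^2=\Phi(z_0)$.

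(ii) Let $\hat\gamma:\R\to[0,\infty]$ be proper, convex and lower semicontinuous. A function $G$ belongs to the $L^2(\Gamma)$-subdifferential of $\int_\Gamma(\frac12|\surf\phi|^2+\hat\gamma(\phi))$ at $\phi$ if and only if $\phi\in H^2(\Gamma)$ and $G+\LB\phi\in\pd\hat\gamma(\phi)$ a.e. In this case $\norm{\LB\phi}_\Gamma\le\norm{G}_\Gamma$.
\end{thm}

\begin{thm}[{\cite[Lemma I.2]{Lions}}, applied in charts]\label{thm:Lions}
Let $m,m'$ be finite nonnegative measures on $\Gamma$ such that $(\int\zeta^2\,dm)^{1/2}\le C\int|\zeta|\,dm'$ for all smooth $\zeta$. Then $m$ is an at most countable sum of point masses.
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{RS}}]\label{thm:RS}
Let $H$ be a separable Hilbert space, and let $v_n\rightharpoonup v$ in $L^2(0,T;H)$. Then, for a.e.\ $t$, $v(t)$ belongs to the closed convex hull of the weak limit points of the sequence $v_n(t)$.
\end{thm}

\end{document}
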